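\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{teo}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\numberwithin{equation}{subsection}

\newcommand{\Ow}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\Wb}{\overline{W}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}

\title{Flattening over several bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when Raynaud--Gruson flattening can be performed for several dominant morphisms at once. Over an uncountable algebraically closed field of characteristic zero, it can be performed on a dense open subset of the source exactly when the function fields of the bases of dimension at least two are finite over a chain of fields. For fibrations we obtain a criterion in every characteristic. We also prove that no algorithm decides whether a given correspondence can be made quasi-finite over both of its bases, and that finitely many generically smooth morphisms can always be made smooth together if the bases are replaced by birational algebraic stacks.
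\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be an algebraically closed field. A \emph{variety} is an integral separated $k$-scheme of finite type, and a \emph{modification} is a proper birational morphism of varieties. In this setting, the flattening theorem of Raynaud and Gruson has the following form.

\begin{teo}[{\cite[I.5.2.2]{RG}}]\label{RG}
Let $T$ be a scheme of finite type over a variety $X$ and let $\F$ be a coherent $\Ow_T$-module. There is a modification $X'\to X$ such that the pullback of $\F$ to $T\times_XX'$, modulo its $\Ow_{X'}$-torsion, is flat over $X'$.
\end{teo}

Guignard \cite{Gui} derived this theorem from a flatness property of the limit of all blow-ups, and McQuillan \cite{McQ} and Rydh \cite{Rydh} gave functorial versions for proper morphisms. These results concern a single base. A product, a correspondence or a group law comes with several bases, and flattening over one of them may destroy flatness over another. On the limit of all blow-ups there is no conflict, since the local rings of each base are then valuation rings. We determine when the conflict can be resolved at a finite stage.

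Let $Y$ be a variety and let $f=(f_i:Y\to X_i)_{1\le i\le n}$ be a family of dominant morphisms to varieties. We write $K=k(Y)$ and $K_i=k(X_i)\subseteq K$. Let $\F$ be a coherent module on a $Y$-scheme $T$ of finite type, and let $X_i'\to X_i$ be modifications. The \emph{strict transform} of $\F$ is the largest quotient of its pullback to
$$T'=T\times_{\prod_i X_i}\textstyle\prod_i X_i'$$
whose associated points lie over the generic point of every $X_i$. The modifications form a \emph{flattening} of $\F$ if this strict transform is flat over every $X_i'$. We say that $f$ has the \emph{flattening property} if every such $\F$ has a flattening. Our main result is the following classification.

\begin{teo}\label{main}
Assume that $k$ is uncountable and of characteristic zero. The following are equivalent:
\begin{itemize}
\item[$(1)$] The restriction of $f$ to some dense open subset of $Y$ has the flattening property.
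\item[$(2)$] There are subfields $k\subseteq L_1\subseteq\dots\subseteq L_r\subseteq K$ such that each $K_i$ of transcendence degree at least $2$ is a finite extension of one of the $L_j$.
\end{itemize}
\end{teo}

For fibrations we need neither to shrink $Y$ nor to restrict $k$.

\begin{teo}\label{fib}
Assume that each $K_i$ is algebraically closed in $K$. Then $f$ has the flattening property if and only if the fields $K_i$ of transcendence degree at least $2$ are totally ordered by inclusion.
\end{teo}

In both theorems, when the condition on the fields fails, the structure sheaf of a suitable modification of $Y$ already has no flattening. For instance, if $X_1$ and $X_2$ have dimension at least $2$, some modification of $X_1\times X_2$ is dominated by no modification which is flat, or even equidimensional, over modifications of both factors (\ref{obstruction}).

These criteria concern all sheaves together. One may ask instead about one given correspondence. For equidimensionality, this question has no effective answer.

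\begin{teo}\label{undec}
Let $X=\Spec k[x,y,t/x,t/y]$. No algorithm decides, given a finite disjoint union $Y$ of copies of $X$ and two morphisms $f_1,f_2:Y\to X$ which are dominant and monomial on each copy, whether there are modifications $X_1',X_2'$ of $X$ such that the strict transform of $Y$ is quasi-finite over both.
\end{teo}

On the other hand, the obstruction disappears if we allow the new bases to be stacks.

\begin{teo}\label{stack}
Assume that each $f_i$ is generically smooth. Every modification of $Y$ is dominated by a modification $Z$ such that each morphism $Z\to X_i$ factors as $Z\to\mathcal X_i\to X_i$, where:
\begin{itemize}
\item[$(1)$] $\mathcal X_i$ is an algebraic stack of finite type over $k$, and $Z\to\mathcal X_i$ is smooth and surjective;
\item[$(2)$] a dense open substack of $\mathcal X_i$ maps isomorphically onto an open subset of $X_i$.
\end{itemize}
\end{teo}

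The implication $(1)\Rightarrow(2)$ of Theorem \ref{main} is proved in two steps. We first show that two transverse fibrations force each other to extract infinitely many divisors. We then apply this to the fibre products $Y\times_{X_i}Y$, which reduces the problem to the finiteness of an orbit under generically finite correspondences.

In Section \ref{chains} we treat chains by iterating Theorem \ref{RG}. Section \ref{divisors} contains the valuative construction of the first step, and the proof of Theorem \ref{fib}. Theorems \ref{undec} and \ref{stack} are proved in Sections \ref{secundec} and \ref{secstack}, and Theorem \ref{main} in Section \ref{secmain}.

The closest precedent known to us lies in piecewise linear topology, where suitably directed trees of maps can be triangulated while general diagrams cannot (\cite[Ch.~2]{RS}, \cite{Bry}). Infinite orbits of valuations also obstruct the existence of good models for monomial maps \cite{Fav}. For generically finite morphisms, condition $(2)$ of Theorem \ref{main} is the existence of a \emph{core}, a notion studied for curves by Mochizuki \cite{Moc} and Krishnamoorthy \cite{Kri}, along with its relation to finite orbits. Theorem \ref{undec} rests on a theorem of Belk and Bleak \cite{BB}, which in turn uses work of Kari and Ollinger \cite{KO}, and on Moore's coding of symbolic dynamics by piecewise affine maps \cite{Moo}. The proof of Theorem \ref{stack} uses N\'eron's dilatations \cite[Ch.~3]{BLR}; groupoids obtained by dilating a diagonal come from the ramification theory of Abbes and Saito, cf.\ \cite{Sai}.

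Our results have three limitations. We do not settle Theorem \ref{main} in positive characteristic, where we can prove the sufficiency of $(2)$ only for separable extensions. Theorem \ref{undec} concerns quasi-finiteness, and we do not prove its analogue for flatness. The stacks of Theorem \ref{stack} are in general not separated.

\section{Flattening along a chain}\label{chains}

\subsection{}\label{recog}
Let $T_\eta$ be the pullback of $T$ to $\prod_i\Spec K_i$. It is unchanged by modifications of the $X_i$. A quotient of the pullback of $\F$ to $T'$ is the strict transform if and only if it agrees with $\F$ on $T_\eta$ and has all its associated points in $T_\eta$. In particular, the formation of strict transforms is transitive.

\begin{lem}\label{tower}
Let $X_r\to\dots\to X_1$ be dominant morphisms of varieties, and let $\F$ be a coherent module on an $X_r$-scheme $T$ of finite type. There are modifications $X_i'\to X_i$ and compatible flat morphisms $X_r'\to\dots\to X_1'$ such that the pullback of $\F$ to $T\times_{X_r}X_r'$, modulo its $\Ow_{X_r'}$-torsion, is flat over $X_r'$.
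\end{lem}

We argue by induction on $r$. Theorem \ref{RG} gives a modification $X_r''$ of $X_r$ which flattens $\F$, and this settles the case $r=1$. If $r>1$, apply the induction hypothesis to the structure sheaf of the $X_{r-1}$-scheme $X_r''$, and let $X_r'$ be the resulting strict transform of $X_r''$. It is a modification of $X_r''$ and it is flat over $X_{r-1}'$. The flat module obtained over $X_r''$ stays flat after base change to $X_r'$.

\begin{prop}\label{chain}
If the fields $K_i$ of transcendence degree at least $2$ are totally ordered by inclusion, then $f$ has the flattening property.
\end{prop}

Let these fields be $K_1\subseteq\dots\subseteq K_r$, and let $\F$ be a coherent module on a $Y$-scheme $T$ of finite type. By Nagata's compactification theorem we can assume that the $X_i$ are proper. Choose modifications on which the rational maps $X_{i+1}\dashrightarrow X_i$ become morphisms for $i<r$, and normalize $X_i$ for $i>r$. Replace the $X_i$ by these modifications, $\F$ by its strict transform, and $T$ by the schematic support of this strict transform. Then $T_\eta$ is schematically dense in $T$, so the morphisms $T\to X_i$ are compatible with the morphisms $X_{i+1}\to X_i$.

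Apply Lemma \ref{tower}, and set $X_i'=X_i$ for $i>r$. We obtain a module $\F'$ on the closed subscheme $T\times_{X_r}X_r'$ of $T'$ which is flat over $X_1',\dots,X_r'$. (If $r=0$, take $\F'=\F$.) Its associated points lie over the generic point of $X_r$. They are therefore associated points of $\F$, and so belong to $T_\eta$. By \ref{recog}, the module $\F'$ is the strict transform of $\F$. For $i>r$ it is torsion-free over the normal variety $X_i$ of dimension at most $1$, hence flat over $X_i$.

\begin{cor}\label{etale}
Assume that condition $(2)$ of Theorem \ref{main} holds with separable extensions. Then the restriction of $f$ to some dense open subset of $Y$ has the flattening property.
\end{cor}

For each $i$ with $\dim X_i\ge2$, choose $j(i)$ such that $K_i/L_{j(i)}$ is finite and separable, and discard the unused fields $L_j$. Let $S_j$ be a variety with function field $L_j$. Choose dense open subsets $X_i^\circ\subseteq X_i$ which are \'etale over $S_{j(i)}$, and shrink $Y$ so that it maps to each $X_i^\circ$.

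Given $\F$, apply Proposition \ref{chain} to the family formed by the $S_j$ and by those $X_i$ which have dimension at most $1$. We obtain modifications $S_j'$. By Nagata's theorem, the modification $X_i^\circ\times_{S_{j(i)}}S_{j(i)}'$ of $X_i^\circ$ extends to a modification $X_i'$ of $X_i$. By \ref{recog}, the strict transforms of $\F$ for the two families agree through a diagonal closed immersion. This module is flat over $S_{j(i)}'$, hence over the \'etale $S_{j(i)}'$-scheme $X_i^\circ\times_{S_{j(i)}}S_{j(i)}'$.

\section{An infinite sequence of divisors}\label{divisors}

\subsection{}\label{equidim}
A \emph{divisor} of a variety $Z$ is the discrete valuation of $k(Z)$, or the valuation ring, attached to a point of codimension one of the normalization of $Z$. Only finitely many divisors of $Z$ have their centre in a given proper closed subset.

We call a dominant morphism of varieties $Z\to X$ \emph{equidimensional} if all its fibres have dimension at most $\dim Z-\dim X$. Flat morphisms are equidimensional, and the property is stable under composition and under normalization of the source. If $Z\to X$ is equidimensional, the centre on $X$ of a divisor $w$ of $Z$ has codimension at most one. Consequently \emph{the restriction of $w$ to $k(X)$ is either trivial or a divisor of $X$}, up to a scalar.

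\begin{lem}\label{val}
Let $R$ be a noetherian local domain with fraction field $K$.
\begin{itemize}
\item[$(i)$] Let $R\to\Wb$ be a local homomorphism to a valuation ring. There is a valuation ring $W$ of $K$ dominating $R$ such that $IW\subseteq JW$ for all ideals $I,J$ of $R$ with $I\Wb\subseteq J\Wb\ne0$. If a subring $A$ of $R$ injects into $\Wb$, then $W$ and $\Wb$ induce the same valuation ring on $\mathrm{Frac}(A)$.
\item[$(ii)$] Let $A\to B$ be a flat local homomorphism and let $V$ be a valuation ring dominating $A$. There is a valuation ring $\Wb$ dominating $V$ with a local $A$-homomorphism $B\to\Wb$.
\end{itemize}
\end{lem}

For $(i)$, let $\q$ be the kernel of $R\to\Wb$. Choose a valuation ring $W_1$ of $K$ dominating $R_\q$, and extend $\Wb\cap\kappa(\q)$ to a valuation ring of the residue field of $W_1$. Let $W\subseteq W_1$ be the inverse image of this extension. An element of $R_\q$ lies in $W$ if and only if its residue lies in $\Wb$, and both assertions follow.

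For $(ii)$, choose a prime of $B\otimes_AV$ lying over both maximal ideals. Since $B\otimes_AV$ is flat over $V$, this prime contains a prime lying over $0\subseteq V$. Localize at the first prime, divide by the second, and take a valuation ring dominating the resulting local domain.

\subsection{}\label{transverse}
Until \ref{obstruction} we consider two dominant morphisms $f_i:Y\to X_i$, with $\dim X_i\ge2$, such that the compositum $K_1K_2$ is transcendental over both $K_1$ and $K_2$.

\begin{lem}\label{config}
There is a point $z$ of $Y$ with the following property. Let $(A_i,\m_i)$ be the local ring of $X_i$ at $f_i(z)$. There are nonzero elements $x_i\in\m_i$ and two-dimensional quotients $B_1,B_2$ of $\Ow_{Y,z}$ such that, for $\{i,j\}=\{1,2\}$:
\begin{itemize}
\item[$(a)$] $B_i$ is flat over $A_i$, and $x_j$ vanishes in $B_i$;
\item[$(b)$] both $\m_iB_i$ and $(\m_j,x_i)B_i$ are primary to the maximal ideal of $B_i$.
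\end{itemize}
\end{lem}

We may shrink $X_1$, $X_2$ and $Y$, so we can assume that the rational functions chosen below are regular.

Suppose first that $K_1K_2$ has transcendence degree at least $2$ over both fields. Choose $x_i,s_i\in K_i$ algebraically independent over $K_j$. By generic flatness we can assume that the morphisms
$$(x_i,s_i):X_i\to\A^2,\qquad (f_i,x_j,s_j):Y\to X_i\times\A^2$$
are flat. Then $(x_1,s_1,x_2,s_2):Y\to\A^4$ is flat. After adding constants to the four functions, its fibre over the origin is nonempty. Let $z$ be a generic point of this fibre and set
$$B_i=\Ow_{Y,z}/(x_j,s_1-s_2).$$
This ring is flat over $A_i$, by base change along the section $(0,s_i)$ of $X_i\times\A^2\to X_i$. It has $x_i,s_i$ as a system of parameters, and $s_i=s_j$ in it. This gives $(a)$ and $(b)$.

In the remaining case we can assume by symmetry that $K_1K_2$ has transcendence degree $1$ over $K_1$. Choose $x_i\in K_i$ transcendental over $K_j$, and $s\in K_2$ transcendental over $k(x_2)$. Then $s$ is algebraic over $K_1(x_2)$. We can assume that the morphisms
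$$(x_2,s):X_2\to\A^2,\qquad (f_i,x_j):Y\to X_i\times\A^1$$
are flat, and that $s$ satisfies an equation with coefficients in $\Ow(X_1)[x_2]$ whose leading coefficient is invertible on $Y$. Then $(x_1,x_2,s):Y\to\A^3$ is flat. After adding constants, let $z$ be a generic point of its fibre over the origin, and set $B_i=\Ow_{Y,z}/(x_j)$. These rings have dimension $2$ and satisfy $(a)$.

Since $x_1,x_2,s$ is a system of parameters of $\Ow_{Y,z}$, the ring
$$B_2/\m_2B_2=B_1/(\m_2,x_1)B_1$$
is artinian. In the local ring
$$B_1/\m_1B_1=B_2/(\m_1,x_2)B_2$$
the elements $x_1$ and $x_2$ vanish, while $s$ is a nonunit which is algebraic over the field $A_1/\m_1$, hence nilpotent. This ring is thus artinian as well, and $(b)$ follows.

\begin{prop}\label{obstruction}
Under the assumptions of \ref{transverse}, there is a finite subset $\Sigma$ of $(K_1K_2)^\times$ with the following property. Let $Z$ be a normal modification of $Y$ on which every element of $\Sigma$ defines a morphism to $\PP^1$. Let $X_i'\to X_i$ be modifications such that each $f_i$ lifts to a morphism $Z\to X_i'$. Then these two morphisms are not both equidimensional.
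\end{prop}

We use the notation of Lemma \ref{config}. By $(b)$ there is an integer $C\ge1$ such that
\begin{equation}\label{loj}
\m_j^CB_i\subseteq\m_iB_i,\qquad \m_i^CB_i\subseteq(\m_j,x_i)B_i
\end{equation}
for $\{i,j\}=\{1,2\}$. Choose finitely many nonzero generators for each of the ideals
\begin{equation}\label{list}
(x_i),\quad(x_i^{2C}),\quad\m_i,\quad\m_i^C,\quad\m_i^{C+1}\qquad(i=1,2),
\end{equation}
and let $\Sigma$ be the set of all ratios of two of these generators. At a point $\zeta$ of $Z$ over $z$, the generators are totally ordered by divisibility. Hence the ideals \eqref{list} become principal in $\Ow_{Z,\zeta}$. Moreover, an inclusion between two of them holds in $\Ow_{Z,\zeta}$ as soon as it holds in a valuation ring of $K$ dominating $\Ow_{Z,\zeta}$.

Suppose that both morphisms $Z\to X_i'$ are equidimensional. Let $D_i$ be the finite set of divisors of $X_i'$ which dominate $A_i$, and for $v\in D_i$ put
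$$\rho(v)=v(x_i)/v(\m_i).$$
We will contradict the finiteness of $D_1$ and $D_2$ by showing that $\rho$ is unbounded.

We first find $v\in D_1$ with $\rho(v)\ge C+1$. Since $B_1$ has dimension $2$, it has a nonmaximal prime $\q$ containing $x_1$. By $(b)$, this prime does not contain $\m_1$. Applying \ref{val}$(i)$ to a valuation ring dominating $B_1/\q$, we obtain a valuation ring $W$ of $K$ dominating $\Ow_{Y,z}$ with $x_1\in\m_1^{C+1}W$. By properness $W$ has a centre $\zeta$ on $Z$, and then $x_1\in\m_1^{C+1}\Ow_{Z,\zeta}$. The proper principal ideal $\m_1\Ow_{Z,\zeta}$ lies in a prime of height one. The corresponding divisor $w$ of $Z$ satisfies $w(x_1)\ge(C+1)w(\m_1)>0$, and by \ref{equidim} its restriction to $K_1$ is the required element of $D_1$.

We now show that for any $v\in D_i$ with $\rho(v)\ge C+1$ there is $v'\in D_j$ with $\rho(v')\ge2\rho(v)$. By symmetry we may take $i=1$. Let $V$ be the valuation ring of $v$. By \ref{val}$(ii)$ there is a valuation ring $\Wb$ dominating $V$ with a local $A_1$-homomorphism $B_1\to\Wb$. The ideal $\m_1\Wb$ is principal, nonzero and proper, and $x_1\in\m_1^{C+1}\Wb$. Thus $\m_1^C\Wb$ is not contained in $x_1\Wb$, and \eqref{loj} gives
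$$\m_1^C\Wb\subseteq\m_2\Wb,\qquad \m_2^C\Wb\subseteq\m_1\Wb.$$
In particular $\m_2\Wb\ne0$. We also have $x_2=0$ and $x_1\ne0$ in $\Wb$. By \ref{val}$(i)$ there is therefore a valuation ring $W$ of $K$, dominating both $\Ow_{Y,z}$ and $V$, such that
$$\m_1^CW\subseteq\m_2W,\qquad\m_2^CW\subseteq\m_1W,\qquad x_2\in x_1^{2C}W.$$

Let $\zeta$ be the centre of $W$ on $Z$. The same three inclusions hold in $\Ow_{Z,\zeta}$. Since $Z$ is normal, it maps to the normalization of $X_1'$, and so $\Ow_{Z,\zeta}$ dominates $V$. Let $w$ be the divisor of $Z$ given by a height one prime of $\Ow_{Z,\zeta}$ containing $\m_1$. Its restriction to $K_1$ is a positive multiple of $v$, and
$$0<w(\m_1)/C\le w(\m_2)\le Cw(\m_1),\qquad w(x_2)\ge2Cw(x_1).$$
By \ref{equidim}, the restriction of $w$ to $K_2$ defines an element $v'$ of $D_2$, and these inequalities give $\rho(v')\ge2\rho(v)$. Hence $\rho$ is unbounded, which is the desired contradiction.

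\begin{cor}\label{closures}
Let $f$ be a family with the flattening property. If $X_a$ and $X_b$ have dimension at least $2$, then $K_aK_b$ is algebraic over $K_a$ or over $K_b$.
\end{cor}

Otherwise, let $\Sigma$ be given by Proposition \ref{obstruction}, and let $Y_0\subseteq Y\times(\PP^1)^\Sigma$ be the closure of the graph of its elements. Take a flattening of $\Ow_{Y_0}$. The strict transform of $Y_0$ is a modification of $Y_0$ which is flat over $X_a'$ and $X_b'$. Its normalization contradicts Proposition \ref{obstruction}.

\subsection{}
If $K_b$ is algebraically closed in $K$ and $K_aK_b$ is algebraic over $K_b$, then $K_a\subseteq K_b$. Theorem \ref{fib} thus follows from \ref{chain} and \ref{closures}.

\section{Undecidability}\label{secundec}

\subsection{}
Let $\mathcal C=\{0,1\}^{\mathbb N}$. A \emph{box} is a subset $\alpha=u\mathcal C\times u'\mathcal C$ of $\mathcal C^2$, where $u$ and $u'$ are finite binary words. Any two boxes are identified by replacing one pair of prefixes with the other. An element $g$ of the Brin--Thompson group $2V$ is a bijection of $\mathcal C^2$ specified by two partitions into boxes $(\alpha_j)_{1\le j\le n}$ and $(\beta_j)_{1\le j\le n}$: it maps $\alpha_j$ to $\beta_j$ by prefix replacement.

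\begin{teo}[\cite{BB}]\label{BB}
No algorithm decides whether a given element of $2V$ has finite order.
\end{teo}

\subsection{}
Put $\lambda_0(a)=a/3$ and $\lambda_1(a)=(a+2)/3$. For a word $u=u_1\dots u_l$ write
$$\lambda_u(a)=\lambda_{u_1}\circ\dots\circ\lambda_{u_l}(a)=(a+c_u)/3^{|u|}.$$
For $\alpha=u\mathcal C\times u'\mathcal C$, let $\lambda_\alpha=\lambda_u\times\lambda_{u'}$, and let $P_\alpha$ be the image of $P=[0,1]^2$ under $\lambda_\alpha$. If $\alpha$ and $\beta$ are disjoint, then so are $P_\alpha$ and $P_\beta$. Otherwise $\alpha\cap\beta$ is a box and $P_\alpha\cap P_\beta=P_{\alpha\cap\beta}$.

The variety $X$ of Theorem \ref{undec} is the toric variety of the cone over $P$. A real valuation $v$ of $k(X)/k$ with $v(t)>0$ has a centre on $X$ if and only if the point
$$\tau(v)=(v(x),v(y))/v(t)$$
lies in $P$. The substitution
$$x\mapsto(xt^{c_u})^{3^{|u'|}},\qquad y\mapsto(yt^{c_{u'}})^{3^{|u|}},\qquad t\mapsto t^{3^{|u|+|u'|}}$$
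defines a dominant monomial morphism $\mu_\alpha:X\to X$, which acts on the points $\tau(v)$ as $\lambda_\alpha$.

Given $g$ as above, put $\alpha_0=\beta_0=\mathcal C^2$. Let $Y$ be the disjoint union of copies $Y_0,\dots,Y_n$ of $X$, with $f_1=\mu_{\alpha_j}$ and $f_2=\mu_{\beta_j}$ on $Y_j$. Let
$$\gamma_j=\lambda_{\beta_j}\lambda_{\alpha_j}^{-1}:P_{\alpha_j}\to P_{\beta_j}.$$
These partial maps and their inverses compose exactly as the corresponding prefix replacements do.

\begin{lem}\label{triang}
Let $\mathcal G$ be a finite set of rational affine isomorphisms between rational polytopes of $P$. Assume that $\mathcal G$ contains the identity of $P$ and is stable under inverses and nonempty compositions. Then $P$ has a rational triangulation such that the domain of each $\gamma\in\mathcal G$ is a subcomplex and $\gamma$ maps simplices onto simplices.
\end{lem}

We prove the following by induction on $e$: if $Q\subseteq P$ is a compact rational polyhedron of dimension $e$ which is a union of $\mathcal G$-orbits, then any rational triangulation $\Delta_0$ of $Q$ has a refinement with the stated property relative to $Q$. The case $e=0$ is clear.

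We can assume that the intersection of $Q$ with each domain is a subcomplex of $\Delta_0$. Choose a rational refinement $\Delta_1$ such that, for each open simplex $c$ of $\Delta_1$ and all $\gamma,\gamma'$ defined on $c$, the set $\gamma(c)$ lies in an open simplex of $\Delta_0$, and the lexicographic comparison of $\gamma\xi$ with $\gamma'\xi$ is independent of $\xi\in c$. The points which are lexicographically least in their orbits then form a union of open simplices. We call these simplices minimal.

The translates $\gamma(c)$ of the minimal simplices cover $Q$. If $\gamma(c)$ meets $\gamma'(c')$, then $c=c'$ by uniqueness of the least point of an orbit. Moreover $\gamma$ and $\gamma'$ then agree at one point of $c$, hence on $c$. So the translates partition $Q$. Those of dimension $e$ are open in $Q$. The complement $Q'$ of their union is thus a compact rational polyhedron of smaller dimension, which is a union of orbits and contains their boundaries.

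Triangulate $Q'$ so that the proper faces of the $e$-dimensional translates, and the intersections of $Q'$ with the simplices of $\Delta_0$, are subcomplexes. Refine this triangulation by the induction hypothesis. Finally, triangulate each $e$-dimensional translate as the cone over its boundary from its barycentre. An element of $\mathcal G$ which is defined at a point of a translate is defined on its closure, and maps it affinely onto a translate. The resulting triangulation therefore has the required property.

\begin{prop}\label{order}
There are modifications $X_1',X_2'$ of $X$ such that the strict transform of $Y$ is quasi-finite over both if and only if $g$ has finite order.
\end{prop}

Suppose that $g$ has finite order. Any composite of the prefix replacements $\alpha_j\to\beta_j$ and of their inverses is the restriction of a power of $g$ to an intersection of sets $g^s(\alpha_j)$. There are finitely many such maps. Hence the $\gamma_j$ generate a finite set $\mathcal G$ as in Lemma \ref{triang}. Let $X_1'=X_2'$ be the toric modification of $X$ defined by the triangulation of that lemma. The inverse images of this triangulation under $\lambda_{\alpha_j}$ and $\lambda_{\beta_j}$ coincide, and define a toric modification $Y_j''$ of $Y_j$. Both morphisms $Y_j''\to X_i'$ are quasi-finite, because they map each cone bijectively onto a cone. Since $Y_j''$ surjects onto the strict transform of $Y_j$, the latter is quasi-finite over both bases.

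Conversely, suppose that the strict transforms $Y_j'$ are quasi-finite over $X_1'$ and $X_2'$. Let $S\subseteq P$ be the finite set of the points $\tau(v)$, where $v$ is a divisor of $X_1'$ with $v(t)>0$. Let $\mathcal P_m$ be the partition of $\mathcal C^2$ into the nonempty sets
$$\alpha=\alpha_{j_1}\cap g^{-1}(\alpha_{j_2})\cap\dots\cap g^{1-m}(\alpha_{j_m}),\qquad 1\le j_s\le n.$$
Each such $\alpha$ is a box, and $P_\alpha$ is the domain of $\gamma_{j_m}\cdots\gamma_{j_1}$. We claim that $P_\alpha$ meets $S$.

Let $\Omega$ be the fraction field of $k[x^{\mathbb Q},y^{\mathbb Q},t^{\mathbb Q}]$, endowed with a monomial valuation $v$ such that $v(t)=1$ and $\tau(v)\in P_\alpha$. Start from the point $p_0=(x,y,t)$ of $X(\Omega)$. Taking roots of monomials, define points $y_s,p_s\in X(\Omega)$ by
$$\mu_{\alpha_{j_s}}(y_s)=p_{s-1},\qquad p_s=\mu_{\beta_{j_s}}(y_s).$$
All of them lie over the generic point of $X$, and all have a centre on $X$ because $\tau(v)\in P_\alpha$. They define an $\Omega$-point of
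$$Y_{j_1}'\times_{X_2'}Y_0'\times_{X_1'}Y_{j_2}'\times_{X_2'}\dots\times_{X_1'}Y_{j_m}',$$
which has a centre there by properness. Let $Z$ be the normalization of the closure of this point. The morphism $Z\to Y_{j_1}'\to X_1'$ is dominant and quasi-finite, and the pullback of $t$ along it is not invertible. Let $w$ be a divisor of $Z$ along which this function vanishes. Its restriction to $k(X_1')$ gives a point of $S$, by \ref{equidim}. Since $w$ has a centre on each factor, this point lies in the domain of $\gamma_{j_m}\cdots\gamma_{j_1}$. This proves the claim.

The rectangles $P_\alpha$ for $\alpha\in\mathcal P_m$ are disjoint, so $|\mathcal P_m|\le|S|$ for all $m$. Hence $\mathcal P_{m+1}=\mathcal P_m$ for some $m\ge1$. Now $\mathcal P_{m+1}$ refines $g^{-1}\mathcal P_m$ and has the same cardinality, so $g$ permutes the boxes of $\mathcal P_m$. It does so by prefix replacements. A power of $g$ which preserves each of these boxes is therefore the identity.

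\subsection{}
The triple $(Y,f_1,f_2)$ is computed from $g$ by explicit formulas. Theorem \ref{undec} thus follows from \ref{BB} and \ref{order}.

\section{Smoothening over birational stacks}\label{secstack}

\subsection{}\label{setup}
We now prove Theorem \ref{stack}. By Chow's lemma we can replace $Y$ by a quasi-projective modification dominating the given one. Choose a normal projective modification $\pi:Z\to Y$ such that each $\pi^*\Omega_{Y/X_i}$ is locally free modulo torsion; it suffices to normalize the closure of $Y$ in a product of Grassmannians. Then $Z$ is the blow-up of a coherent ideal $J$ of $\Ow_Y$. Choose an effective Cartier divisor $D$ on $Y$ outside of which $J$ is the unit ideal and every $f_i$ is smooth.

We fix $i$, and write $X=X_i$ and $e=\dim Y-\dim X$. Let $I$ be the ideal of the graph of $\pi$ in $Z\times_XY$. Let $h_1$ and $h_2$ be local equations of the pullbacks of $D$ from the two factors. For $N\ge2$, let $\widetilde R$ be the dilatation which is affine over $Z\times_XY$ and is given by the subalgebra $\Ow[I/h_1^N]$ of $\Ow[1/h_1]$. Its part over $\pi^{-1}(D)$ maps to the graph. Near that part we can take $h_1$ and $h_2$ from the same equation of $D$, and then $h_2/h_1\equiv1$ modulo $h_1$. Let $R\subseteq\widetilde R$ be the open subset where $h_2/h_1$ is invertible. It contains the part of $\widetilde R$ over $\pi^{-1}(D)$, and the complement of that part in $R$ is $(Y\setminus D)\times_X(Y\setminus D)$.

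\begin{lem}\label{smooth}
For $N$ large, the first projection $R\to Z$ is smooth, and the second projection $R\to Y$ lifts to $Z$.
\end{lem}

Both assertions only need to be checked over $\pi^{-1}(D)$. By quasi-compactness we may work over an open subset $\Spec A$ of $Z$, with $h=h_1\in A$. Near the graph, write $Z\times_XY$ as $\Spec A[w_1,\dots,w_m]/\mathfrak a$, the graph being given by $w=0$. The linear parts of the elements of $\mathfrak a$ form a submodule of $A^m$ with quotient $\pi^*\Omega_{Y/X}$. After shrinking and making a linear change of variables, the saturation of this submodule has basis $w_{e+1},\dots,w_m$. The torsion of $\pi^*\Omega_{Y/X}$ is killed by some power $h^c$. So $\mathfrak a$ contains elements
$$F_l=h^cw_l+(\text{terms of degree}\ge2),\qquad e<l\le m.$$
Take $N>c$ and substitute $w=h^Nw'$. Then $G_l=F_l/h^{N+c}$ belongs to $A[w']$ and is congruent to $w_l'$ modulo $h$. Our chart of $\widetilde R$ is a closed subscheme of $R'=\Spec A[w']/(G_{e+1},\dots,G_m)$.

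Along $h=0$, the scheme $R'$ is smooth over $A$ with fibres $\A^e$, hence normal. Each of these fibres thus meets a single irreducible component of $R'$, which has dimension $\dim Z+e$. On the other hand $\widetilde R$ contains the zero section, and it coincides with $Z\times_XY$ at the generic point of this section. So $\widetilde R$ has a component of dimension $\dim Z+e$ containing the zero section. It follows that $\widetilde R=R'$ near $h=0$, which proves the smoothness.

Let $J_1$ and $J_2$ be the ideals of $\Ow_R$ generated by $J$ through the two projections. They agree modulo $h^N$. For $N$ large, the invertible ideal $J_1$ contains $h^{N-1}$. Then $J_2\subseteq J_1$ and $J_1=J_2+hJ_1$, so $J_2=J_1$ along $h=0$ by Nakayama's lemma. Hence $J_2$ is invertible, and the universal property of the blow-up provides the lift.

\subsection{}
Consider the morphisms $z:S\to Z$ along which $D$ pulls back to an effective Cartier divisor $D_z$. Such a morphism is determined by $\pi z$. By the universal property of dilatations and by Lemma \ref{smooth}, the lifts of $z$ to $R$ correspond to the morphisms $z':S\to Z$ such that:
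\begin{itemize}
\item[$\triangleright$] $z$ and $z'$ induce the same morphism to $X$;
\item[$\triangleright$] $D_{z'}=D_z$;
\item[$\triangleright$] $\pi z$ and $\pi z'$ agree on $ND_z$.
\end{itemize}
These conditions define an equivalence relation. The scheme $R$ and its iterated fibre products $R\times_Z\dots\times_ZR$ of composable arrows are smooth over $Z$ through the first projection, so the description applies to them. Reflexivity, symmetry and transitivity then make $R\rightrightarrows Z$ into a groupoid. By symmetry, both projections are smooth.

The quotient $\mathcal X=[Z/R]$ is thus an algebraic stack of finite type. It maps to $X$, and $Z\to\mathcal X$ is smooth and surjective. The dense open subset $Y\setminus D$ of $Z$ is stable under $R$. Over it, $R$ is the equivalence relation defined by the smooth morphism $Y\setminus D\to X$, whose quotient is an open subset of $X$. Since $Z$ does not depend on $i$, this proves Theorem \ref{stack}.

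\section{Proof of the classification theorem}\label{secmain}

\subsection{}
The implication $(2)\Rightarrow(1)$ of Theorem \ref{main} is Corollary \ref{etale}. For the converse, we replace $Y$ by a dense open subset on which $f$ has the flattening property. From now on we only consider the indices $i$ with $\dim X_i\ge2$. Let $\Kb_i$ be the algebraic closure of $K_i$ in a fixed algebraic closure of $K$. By Corollary \ref{closures}, the fields $\Kb_i$ are totally ordered by inclusion.

\subsection{}\label{square}
Let $a$ and $b$ be indices with $\Kb_a\subseteq\Kb_b$, so that $E=K_aK_b$ is finite over $K_b$. Let $T$ be an irreducible component of $Y\times_{X_b}Y$ which dominates $X_b$, with its reduced structure. It has dimension $2\dim Y-\dim X_b$, and it has two dominant morphisms to $X_a$. Its generic point lies over a point of $\Spec(E\otimes_{K_b}E)$, given by the pair of embeddings $(\mathrm{id},\sigma)$ for some $\sigma\in\Gal(\Kb_b/K_b)$. Every $\sigma$ arises in this way, since $K\otimes_{K_b}K$ is faithfully flat over $E\otimes_{K_b}E$. We identify the two copies of $K_a$ in $k(T)$ with $K_a$ and $\sigma K_a$.

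Let $Y_0$ be a modification of $Y$. Choose a flattening $(X_i')$ of $\Ow_{Y_0}$, and let $Y'$ be the strict transform of $Y_0$. Let $Z$ be the normalization of the closure of the generic point of $T$ in $Y'\times_{X_b'}Y'$. It is a modification of $T$. Since $Y'$ is flat over $X_b'$, the fibres of both projections $Z\to Y'$ have dimension at most $\dim Y-\dim X_b$. Since $Y'$ is also flat over $X_a'$, \emph{both morphisms $Z\to X_a'$ are equidimensional}.

\begin{lem}\label{stable}
If $\Kb_a\subseteq\Kb_b$, then $\Kb_a$ is stable under $\Gal(\Kb_b/K_b)$.
\end{lem}

Suppose that $\sigma\Kb_a\ne\Kb_a$, and let $T$ correspond to $\sigma$. The fields $K_a$ and $\sigma K_a$ have the same transcendence degree, so their compositum is transcendental over both. Proposition \ref{obstruction}, applied to the two morphisms $T\to X_a$, gives a finite set $\Sigma$ whose elements are algebraic over $K_b$.

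Choose $Y_0$ so that all ratios of nonzero coefficients of their minimal polynomials over $K_b$ define morphisms $Y_0\to\PP^1$, and form $Z$ as in \ref{square}. Over any local ring of $Z$, each $\varphi\in\Sigma$ is then a root of a polynomial with an invertible coefficient. Since this local ring is normal, it contains $\varphi$ or $\varphi^{-1}$ \cite[Theorem 67]{Kap}. So every element of $\Sigma$ defines a morphism $Z\to\PP^1$, and the conclusion of \ref{square} contradicts Proposition \ref{obstruction}.

\begin{prop}\label{orbit}
Fix $a$. Let $G_a$ be the group of automorphisms of $\Kb_a$ generated by the restrictions of the groups $\Gal(\Kb_b/K_b)$ with $\Kb_b\supseteq\Kb_a$. Then the inclusion $\iota:K_a\to\Kb_a$ has a finite orbit under $G_a$.
\end{prop}

Consider the finitely many varieties $T$ of \ref{square}, for all these indices $b$. Let $R_T$ be the closure of the image of $T$ in $X_a\times X_a$. By Lemma \ref{stable} it is generically finite over both factors. Choose a dense open subset $R_T^\circ\subseteq R_T$ which is quasi-finite over the first factor, and each of whose closed points is the image of a closed point of $T$ at which the first morphism $T\to X_a$ is flat. For points $p,q$ of $X_a$ with values in a field, write $p\rightsquigarrow q$ if $(p,q)$ lies in some $R_T^\circ$.

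We first show that only finitely many points can be reached by such steps from a closed point $p_0\in f_a(Y)$. Let $Y_0$ be the blow-up of $Y$ along $f_a^{-1}(p_0)$, and let $(X_i')$ and $Y'$ be as in \ref{square}. The inverse image of $p_0$ in $Y'$ is a nonempty Cartier divisor. By \ref{equidim}, some divisor of $X_a'$ is therefore centred at $p_0$.

Suppose that a divisor $V$ of $X_a'$ is centred at a closed point $p$, and that $p\rightsquigarrow q$. Choose a closed point $t$ of the relevant $T$ over $(p,q)$ at which the first morphism to $X_a$ is flat. By Lemma \ref{val} there is a valuation ring of $k(T)$ which dominates $\Ow_{T,t}$ and induces $V$ on the first copy of $K_a$. Let $\zeta$ be its centre on the variety $Z$ of \ref{square}. The normal ring $\Ow_{Z,\zeta}$ dominates $V$. A height one prime of this ring containing a uniformizer of $V$ gives a divisor $w$ of $Z$. The centre of $w$ on $R_T$ is a generization of $(p,q)$ lying over $p$, so it equals $(p,q)$ by quasi-finiteness. The restriction of $w$ to the second copy of $K_a$ is thus centred at $q$, and it is a divisor of $X_a'$ by \ref{square} and \ref{equidim}.

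Every point reached from $p_0$ is therefore the centre of a divisor of $X_a'$. Since $\dim X_a\ge2$, these divisors are exceptional over $X_a$, so there are finitely many of them.

We now pass to the generic point. View the elements of $G_a\iota$ as $\Kb_a$-points of $X_a$. If $g\in G_a$ and if $\sigma$ is the restriction of an element of some $\Gal(\Kb_b/K_b)$, then $(g\iota,g\sigma\iota)$ lies over the generic point of some $R_T$. Thus every element of $G_a\iota$ can be reached from $\iota$.

Suppose that the orbit is infinite. Choose a sequence of distinct elements of it, together with paths leading to them from $\iota$. Choose also a dense open subset $U$ of $X_a$ contained in $f_a(Y)$. These data amount to countably many $\Kb_a$-points of the schemes $U$, $R_T^\circ$ and $(X_a\times X_a)\setminus\Delta$. They are all defined over a countably generated $k$-subalgebra of $\Kb_a$. As $k$ is uncountable and algebraically closed, this algebra has a $k$-homomorphism to $k$. Specializing along it, we obtain a closed point of $U$ from which infinitely many points can be reached. This contradicts what we have just proved.

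\subsection{}
We can now finish the proof of Theorem \ref{main}. Let $L_a$ be the fixed field of $G_a$. Since $k$ has characteristic zero, we have
$$L_a=\Kb_a\cap\bigcap_{\Kb_b\supseteq\Kb_a}K_b.$$
In particular $L_a\subseteq K_a$. By Proposition \ref{orbit}, every element of $K_a$ has a finite orbit under $G_a$, and so is algebraic over $L_a$. Thus $K_a$ is a finite extension of $L_a$. The formula also shows that $\Kb_a\subseteq\Kb_{a'}$ implies $L_a\subseteq L_{a'}$. The fields $L_a$ therefore form a chain, and condition $(2)$ holds.

\end{document}
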